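\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The weakly damped Benjamin--Ono equation]{Determining Modes and the Global Attractor of the Weakly Damped Benjamin--Ono Equation down to Critical Regularity}
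\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weakly damped, forced dispersive equations are expected to behave like finite-dimensional systems for large times, even though they have no instantaneous smoothing. For rough solutions this is known for the Korteweg--de Vries equation. In this paper we prove it for the Benjamin--Ono equation on the circle, in $H^s$ for every $-1/2<s\leq0$, that is, down to the exponent at which the undamped equation becomes ill-posed. For any damping and any force in $L^2$, all solutions are attracted, uniformly for bounded data, by one set that does not depend on $s$. This attractor is compact in $H^2$, which is optimal, and has finite fractal dimension. Finitely many Fourier modes are determining for all such solutions. The $L^2$ results extend to the intermediate long wave and Smith equations. The proofs rest on two properties of the Birkhoff map of G\'erard, Kappeler and Topalov. Its low Sobolev norms are convex functions of the potential, and it transforms linear damping into an equally strong damping, up to a skew term and a compact term.
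\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} Benjamin--Ono equation, weak damping, determining modes, global attractor, asymptotic smoothing, Birkhoff coordinates}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sect:intro}

In \cite{Ghidaglia}, J.-M. Ghidaglia showed that the weakly damped, forced Korteweg--de Vries (KdV) equation has a finite-dimensional attractor. Such an equation loses energy at the same rate at every frequency, so the reduction to finitely many degrees of freedom has to come from dispersion. This paper concerns the same question for the Benjamin--Ono (BO) equation, the model for long internal waves in deep water:
\begin{align}\label{eq:bo}
\partial_tu=H\partial_x^2u-\partial_x(u^2)-\gam u+f,\qquad x\in\TT=\RR/2\pi\mathbb{Z}.
\end{align}
Here $H$ is the Hilbert transform, with symbol $-i\,\mathrm{sgn}(k)$, the damping $\gam>0$ is a constant, and the force $f$ does not depend on time. Both $u$ and $f$ are real and have mean zero.

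Let $P_N$ denote the projection onto the wavenumbers $|k|\leq N$. Following Foias and Prodi \cite{FP}, we say that these modes are \textit{determining} in $H^s$ if any two $H^s$-solutions $u,v$ of \eqref{eq:bo} satisfy
\begin{align}\label{eq:dm}\tag{DM}
\lim_{t\to\infty}P_N(u(t)-v(t))=0\quad\Longrightarrow\quad\lim_{t\to\infty}\|u(t)-v(t)\|_{H^s}=0.
\end{align}

For KdV, the long-time theory has been carried to very rough data. Goubet \cite{Goubet} proved that the attractor in $L^2$ is smooth (see also \cite{ET}), Tsugawa \cite{Tsugawa} treated Sobolev spaces of negative index, and Shan \cite{Shan} recently constructed attractors in $H^{-1}$. Determining modes were obtained in \cite{JST,GMR}. For the cubic Schr\"odinger equation, the attractor in $L^2(\TT)$ and its regularity are due to Molinet \cite{MolinetNLS}.

The BO equation has the nonlinearity of KdV but one order less of dispersion. Without damping and forcing, it is globally well-posed in $L^2(\TT)$ by Molinet \cite{MolinetBO}. G\'erard and Kappeler \cite{GK} constructed global Birkhoff coordinates for it. With Topalov, they proved that it is well-posed in $H^s(\TT)$ exactly when $s>-1/2$, the scaling-critical exponent \cite{GKT1} (see \cite{KLV} for another approach), and that the coordinates are analytic \cite{GKT2}.

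Less is known in the presence of damping. Gassot \cite{Gassot} used Birkhoff coordinates to describe the unforced equation when only the first Fourier mode is damped, and we follow her in writing the damped equation in these coordinates. Linares and Rosier \cite{LR} studied stabilization by localized damping. Guo and Huo \cite{GH} obtained an attractor in $L^2$ when a third-order KdV term is added. An early note of Guo and Wu \cite{GW}, which we have not been able to consult, also concerns attractors for a weakly dissipative BO equation; it predates the low-regularity theory. To our knowledge, the existence, regularity and finite dimensionality of an attractor for \eqref{eq:bo}, and the property \eqref{eq:dm}, were open in $L^2$ and in every space of negative index. We establish all of them for $-1/2<s\leq0$.

We first state the results precisely, and then explain the obstacles and how they are overcome.

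\subsection{Main Goals and Results}

From now on, $H^s$ denotes the Sobolev space of real, mean-free distributions on $\TT$, with norm $\|u\|_s^2=\sum_{k\neq0}|k|^{2s}|\hat u(k)|^2$. We write $L^2=H^0$, $\|\cdot\|=\|\cdot\|_0$, and $\lb g,h\rb=\frac1{2\pi}\int_\TT gh\,dx$. We let $h^\sigma$ be the space of complex sequences $a=(a_n)_{n\geq1}$ with
\[
|a|_\sigma^2=\sum_{n\geq1}n^{2\sigma}|a_n|^2<\infty,
\]
regarded as a \textit{real} Hilbert space.

The Birkhoff map $\Phi=(\Phi_n)_{n\geq1}$ is a diffeomorphism from $H^s$ onto $h^{s+1/2}$ for each $s>-1/2$. Its properties are recalled in Theorem \ref{thm:birkhoff}. In the variable $\ze=\Phi(u)$, equation \eqref{eq:bo} reads
\begin{align}\label{eq:birkhoff}
\dot\ze_n=i\big(n^2-2R_n(\ze)\big)\ze_n+X_n(\ze),\qquad n\geq1,
\end{align}
where
\begin{align}\label{def:RX}
R_n(\ze):=\sum_{k\geq1}\min(n,k)|\ze_k|^2,\qquad X(\ze):=d\Phi(u)[f-\gam u],\quad u=\Phi^{-1}(\ze).
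\end{align}
For $s<0$ the product $u^2$ is undefined, but \eqref{eq:birkhoff} still makes sense.

\begin{Def}\label{def:solution}
Let $-1/2<s\leq0$, $f\in H^s$, and let $I$ be an interval. An \textbf{$H^s$-solution} on $I$ is a function $u\in C(I;H^s)$ whose coordinates $\ze_n=\Phi_n(u)$ are $C^1$ and satisfy \eqref{eq:birkhoff}. It is \textbf{complete} if $I=\RR$. When $f\in L^2$, a \textbf{classical solution} is a function $u\in C(I;H^2)\cap C^1(I;L^2)$ satisfying \eqref{eq:bo}.
\end{Def}

Classical solutions satisfy \eqref{eq:birkhoff}, by \eqref{eq:vectorfield} below. By continuity, so does every limit of classical solutions in $C(I;H^s)$. Our results therefore apply to all such limits, which is the sense in which rough solutions are understood in \cite{GKT1,KLV}.

\subsubsection{Global Existence and Well-Posedness}

\begin{Thm}\label{thm:gwp}
\leavevmode
\begin{enumerate}
\item[(i)] If $u_0,f\in L^2$, there is a unique $L^2$-solution $u(t)=S(t)u_0$, $t\in\RR$, with $u(0)=u_0$. It depends continuously on $u_0$, locally uniformly in time, and satisfies \eqref{eq:bo} in the sense of distributions. It is classical if $u_0\in H^2$.
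\item[(ii)] If $-1/2<s<0$ and $u_0,f\in H^s$, there is an $H^s$-solution on $[0,\infty)$ with $u(0)=u_0$.
\end{enumerate}
\end{Thm}

Part (i) is proved in Section \ref{sect:L2} and part (ii) in Section \ref{sect:attractor}.

\subsubsection{Uniform-in-time Estimates}

The following inequality holds for data of any size and involves no unspecified constant.

\begin{Thm}\label{thm:uniform}
Let $-1/2<s\leq0$, $\sigma=s+1/2$ and $f\in H^s$. Every $H^s$-solution on $[0,\infty)$ satisfies
\begin{align}\label{est:uniform}
|\Phi(u(t))|_\sigma^2\leq e^{-\gam t}|\Phi(u(0))|_\sigma^2+(1-e^{-\gam t})|\Phi(f/\gam)|_\sigma^2,\qquad t\geq0.
\end{align}
\end{Thm}

We define
\[
\cA_s:=\{u(0):\ u\text{ is a complete $H^s$-solution that is bounded in }H^s\}.
\]

\begin{Thm}\label{thm:attractor}
Let $-1/2<s\leq0$ and $f\in H^s$. Let $u^j$ be $H^s$-solutions on $[0,\infty)$ with $\sup_j\|u^j(0)\|_s<\infty$, and let $t_j\to\infty$. Then there is a bounded complete $H^s$-solution $u$ such that, along a subsequence,
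\begin{align}\label{eq:limit}
u^j(t_j+t)\to u(t)\quad\text{in }H^s,\quad\text{for every }t\in\RR.
\end{align}
The set $\cA_s$ is the global attractor in $H^s$: it is nonempty and compact, and for every $M>0$,
\[
\lim_{t\to\infty}\ \sup\big\{\dist_{H^s}(v(t),\cA_s):\ v\text{ an $H^s$-solution on }[0,\infty),\ \|v(0)\|_s\leq M\big\}=0.
\]
If $f\in L^2$, then $\cA_s=\cA_0$ for all $-1/2<s\leq0$.
\end{Thm}

Theorems \ref{thm:uniform} and \ref{thm:attractor} are proved in Sections \ref{sect:convex} and \ref{sect:attractor}. For $f\in L^2$ we write $\cA=\cA_0$. By definition and uniqueness, $S(t)\cA=\cA$ for all $t\in\RR$.

\subsubsection{Synchronization Properties and Their Consequences}

\begin{Thm}\label{thm:dm}
Let $f\in L^2$. There exists $N=N(\gam,f)$ such that \eqref{eq:dm} holds for every $-1/2<s\leq0$ and all $H^s$-solutions $u,v$ on $[0,\infty)$.
\end{Thm}

\begin{Thm}\label{thm:smooth}
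Let $f\in L^2$.
\begin{enumerate}
\item[(i)] $\cA$ has finite fractal dimension in $L^2$.
\item[(ii)] $\cA$ is a compact subset of $H^2$, and it attracts bounded subsets of $H^2$ in the norm of $H^2$.
\item[(iii)] If $\cA$ is bounded in $H^{2+r}$ for some $r>0$, then $f\in H^r$. Thus the exponent in (ii) is optimal.
\end{enumerate}
\end{Thm}

Both theorems are proved in Section \ref{sect:sync}. The $L^2$ theory does not require the conservative part of the equation to be exactly BO.

\begin{Thm}\label{thm:ilw}
Replace $H\partial_x^2$ in \eqref{eq:bo} by the Fourier multiplier with symbol $i(k|k|+ck+m(k))$, where $c\in\RR$ and $m$ is real, odd and bounded. Then Theorem \ref{thm:gwp}(i), Theorem \ref{thm:smooth}, and the case $s=0$ of Theorems \ref{thm:attractor} and \ref{thm:dm} remain true.
\end{Thm}

This covers the intermediate long wave equation of any depth $d>0$, with symbol $i(k^2\coth(dk)-k/d)$, and the Smith equation, with symbol $ik(\sqrt{1+k^2}-1)$. See Section \ref{sect:ilw}.

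\begin{Rmk}
Two questions are left open. We do not prove that $H^s$-solutions are unique when $s<0$; the theorems above hold for every solution and do not need uniqueness. Also, $N$ and the bound on the dimension come from a compactness argument and are not explicit in $\gam$ and $f$.
\end{Rmk}

\subsection{Analytical Challenges}

The first difficulty is to see any dissipation in $H^s$ for $s<0$. The damping contracts the $H^s$ norm, but the BO flow does not conserve it. The flow conserves $|\Phi(u)|_{s+1/2}$, but $\Phi$ is far from linear on large data, and it is not evident that shrinking $u$ shrinks this quantity. We observe that the frequency correction $R_n(\Phi(u))$ is a constant minus the sum of the $n$ lowest eigenvalues of the Lax operator. By Ky Fan's minimum principle \cite{Fan}, it is therefore a \textit{convex} function of $u$. The field $f-\gam u$ points from $u$ straight at $f/\gam$, so convexity gives Theorem \ref{thm:uniform} at once. It also controls the high-frequency tails.

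The second difficulty is to compare two solutions. The difference $w=u-v$ obeys
\[
\frac{d}{dt}\|w\|^2+2\gam\|w\|^2=-\lb\partial_x(u+v),w^2\rb.
\]
The right-hand side is meaningless for $L^2$-solutions, and even for smooth ones it is neither small nor of lower order. In Birkhoff coordinates the obstruction moves into the derivative
\[
dX(\ze)=-\gam+B,
\]
where $B$ involves $d^2\Phi$ and has no reason to be small or compact. We do not compute $B$. Because $\Phi$ is symplectic, $B$ is infinitesimally symplectic. Because $\Phi$ commutes with translations, $B$ is a norm limit of band matrices. These two facts force the symmetric part of $B$ to be compact, and only the symmetric part enters the energy balance.

The outcome is a quasi-stability estimate of the type studied by Chueshov and Lasiecka \cite{CL}. We pass from it to finite dimensionality and smoothing along the lines of \cite{Lady,CL}. Compactness in $L^2$ itself is obtained by Ball's energy method \cite{Ball}.

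\section{Mathematical Preliminaries}\label{sect:prelim}

We use the following facts about the Birkhoff map, and no others.

\begin{Thm}[\cite{GK,GKT1,GKT2}]\label{thm:birkhoff}
There is a map $\Phi=(\Phi_n)_{n\geq1}$, defined on $\bigcup_{s>-1/2}H^s$, with the following properties.
\begin{enumerate}
\item[(B1)] For each $s>-1/2$, the map $\Phi:H^s\to h^{s+1/2}$ is a real analytic diffeomorphism. For $-1/2<s\leq0$, both $\Phi$ and $\Phi^{-1}$ send bounded sets to bounded sets.
\item[(B2)] $\|u\|^2=2|\Phi(u)|_{1/2}^2$ for $u\in L^2$.
\item[(B3)] For $u\in L^2$, the $L^2$-gradients $\nabla\Phi_n(u)$ belong to $H^1(\TT;\mathbb{C})$. With $\{G_1,G_2\}=\lb\partial_x\nabla G_1,\nabla G_2\rb$, one has $\{\Phi_n,\overline{\Phi_k}\}=-i\de_{nk}$ and $\{\Phi_n,\Phi_k\}=0$.
\item[(B4)] For $u_0\in H^2$, the equation $\partial_tu=H\partial_x^2u-\partial_x(u^2)$ has a solution in $C(\RR;H^2)\cap C^1(\RR;L^2)$ with $u(0)=u_0$. It satisfies $\Phi_n(u(t))=e^{it(n^2-2R_n(\ze))}\ze_n$, where $\ze=\Phi(u_0)$.
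\item[(B5)] Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of functions with nonnegative frequencies. For $u\in L^2$, the Lax operator $L_uh=-i\partial_xh-\Pi(uh)$ is self-adjoint on $L^2_+$ with domain $H^1(\TT;\mathbb{C})\cap L^2_+$, is bounded below, and has compact resolvent. Its eigenvalues are simple and are given by
\[
\lambda_j(u)=j-\sum_{k>j}|\Phi_k(u)|^2,\qquad j\geq0.
\]
\end{enumerate}
\end{Thm}

Property (B1) is \cite[Theorem 1.1]{GKT2} together with \cite[Theorem 6]{GKT1}. Properties (B2)--(B5) are in \cite{GK}; see Theorem 1, Propositions 3.1 and 8.1, Section 2 and formula (3.13) there, and the summary in \cite[Sections 1--2]{GKT1}.

Differentiating (B4) at $t=0$ gives
\begin{align}\label{eq:vectorfield}
d\Phi_n(u)\big[H\partial_x^2u-\partial_x(u^2)\big]=i\big(n^2-2R_n(\ze)\big)\ze_n,\qquad u\in H^2,\quad\ze=\Phi(u).
\end{align}

On $h^{1/2}$ we use the inner product, the symplectic form and the rotations
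\[
(a,b):=\re\sum_nna_n\overline{b_n},\qquad\Omega(a,b):=2\im\sum_na_n\overline{b_n},\qquad(U_\theta a)_n:=e^{in\theta}a_n.
\]
We also write $u_\theta=u(\cdot+\theta)$. The next lemma puts (B2) and (B3) in the form that we need.

\begin{Lem}\label{lem:symmetry}
For all $u,g,h\in L^2$ and $\theta\in\RR$,
\begin{align}
\Omega\big(d\Phi(u)g,d\Phi(u)h\big)&=\lb\partial_x^{-1}g,h\rb,\label{eq:symplectic}\\
\Phi(u_\theta)&=U_\theta\Phi(u).\label{eq:translation}
\end{align}
\end{Lem}

\begin{proof}
Let $b$ be a finitely supported sequence. Put $G=\Omega(\Phi,b)=-i\sum_n(\overline{b_n}\Phi_n-b_n\overline{\Phi_n})$ and $h=-\partial_x\nabla G(u)\in L^2$. By (B3), $d\Phi_k(u)h=-\{G,\Phi_k\}=b_k$. Hence
\[
\Omega(d\Phi(u)g,d\Phi(u)h)=dG(u)g=\lb\nabla G(u),g\rb=-\lb\partial_x^{-1}h,g\rb=\lb\partial_x^{-1}g,h\rb.
\]
Such $h$ are dense in $L^2$, because $d\Phi(u)$ is an isomorphism. This proves \eqref{eq:symplectic}.

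Let $u\in H^1$ and $\ze=\Phi(u)$. By \eqref{eq:symplectic} and the derivative of (B2),
\[
\Omega(d\Phi(u)\partial_xu,d\Phi(u)h)=\lb u,h\rb=2(\ze,d\Phi(u)h)=\Omega\big((in\ze_n)_n,d\Phi(u)h\big).
\]
Thus $d\Phi_n(u)\partial_xu=in\Phi_n(u)$. Integrating in $\theta$ gives \eqref{eq:translation} on $H^1$, and then on $L^2$ by continuity.
\end{proof}

When $f\in L^2$, we write \eqref{eq:birkhoff} as a semilinear equation in $h^{1/2}$:
\begin{align}\label{eq:semilinear}
\dot\ze=\Lambda\ze+F(\ze),\qquad(\Lambda\ze)_n:=in^2\ze_n,\qquad F_n(\ze):=-2iR_n(\ze)\ze_n+X_n(\ze).
\end{align}
The operator $\Lambda$, with domain $h^{5/2}$, generates a group of isometries. The map $(R_n)_n$ is a bounded quadratic map from $h^{1/2}$ to $\ell^\infty$. Together with (B1), this shows that $F\in C^1(h^{1/2};h^{1/2})$.

The $L^2$-solutions correspond exactly to the mild solutions of \eqref{eq:semilinear}, as one sees coordinate by coordinate. For these, $e^{-t\Lambda}\ze(t)$ is $C^1$ in $h^{1/2}$. Hence the difference $\de=\ze-\ze'$ of two of them satisfies
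\begin{align}\label{eq:balance}
\frac{d}{dt}|\de|_{1/2}^2+2\gam|\de|_{1/2}^2=2\int_0^1Q_{\ze'+\tau\de}(\de)\,d\tau,
\end{align}
where
\begin{align}\label{def:Q}
Q_\ze(a):=(dF(\ze)a,a)+\gam|a|_{1/2}^2.
\end{align}
In the same way, $\frac{d}{dt}|\ze|_{1/2}^2=2(X(\ze),\ze)$. By (B2) and its derivative, this is the energy identity
\begin{align}\label{eq:energy}
\frac{d}{dt}\|u\|^2+2\gam\|u\|^2=2\lb f,u\rb.
\end{align}

Finally, we will repeatedly use an elementary fact. The closed convex hull of a compact subset of a Banach space is compact, so a globally defined $C^1$ map between Banach spaces is Lipschitz on every compact set.

\section{Synchronization}\label{sect:sync}

In this section $f\in L^2$. We estimate the difference of two $L^2$-solutions $u,v$ on an interval $I$ under the condition that
\begin{align}\label{cond:K}\tag{K}
u(t),v(t)\in\cK\quad\text{for all }t\in I,\quad\text{where }\cK\subset L^2\text{ is compact}.
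\end{align}
We then deduce Theorems \ref{thm:dm} and \ref{thm:smooth} from Theorems \ref{thm:gwp} and \ref{thm:attractor}. The proofs of the latter two, in Section \ref{sect:apriori}, do not use the present section.

\subsection{The Linearized Vector Field}

We begin with a lemma on operators. The approximation by Fej\'er means in its proof is classical; see \cite{dL}.

\begin{Lem}\label{lem:band}
Let $B$ be a bounded real-linear operator on $h^{1/2}$. Suppose that
\begin{align}\label{cond:symplectic}
\Omega(Ba,b)+\Omega(a,Bb)=0\quad\text{for all }a,b\in h^{1/2},
\end{align}
and that $\theta\mapsto U_\theta BU_{-\theta}$ is continuous in the operator norm. Then for every $\eps>0$ there is $C$ such that
\[
|(Ba,a)|\leq\eps|a|_{1/2}^2+C|a|_0^2\quad\text{for all }a\in h^{1/2}.
\]
\end{Lem}

\begin{proof}
It suffices to consider finitely supported $a$. On such sequences, any real-linear operator has the form
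\[
(Ba)_n=\sum_m\big(\alpha_{nm}a_m+\beta_{nm}\overline{a_m}\big).
\]
Conjugation by $U_\theta$ multiplies $\alpha_{nm}$ by $e^{i(n-m)\theta}$ and $\beta_{nm}$ by $e^{i(n+m)\theta}$.

Let $\varphi_M(\theta)=\sum_{|j|<M}(1-|j|/M)e^{ij\theta}$ be the Fej\'er kernel, and set
\[
B_M:=\frac1{2\pi}\int_0^{2\pi}\varphi_M(\theta)\,U_\theta BU_{-\theta}\,d\theta.
\]
By the continuity assumption, $\|B-B_M\|\leq\eps$ for $M$ large. Since $U_\theta$ preserves $\Omega$, the operator $B_M$ also satisfies \eqref{cond:symplectic}. It is therefore enough to prove $|(Ba,a)|\leq C|a|_0^2$ under the additional assumption that
\[
\alpha_{nm}=0\ \text{ for }|n-m|\geq M,\qquad\beta_{nm}=0\ \text{ for }n+m\geq M.
\]

Only finitely many $\beta_{nm}$ are nonzero, so they contribute at most $C|a|_0^2$. To treat $\alpha$, add the identities \eqref{cond:symplectic} for the pairs $(a,b)$ and $(ia,ib)$. The terms with $\beta$ cancel, and we obtain
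\[
\im\sum_{n,m}(\alpha_{nm}+\overline{\alpha_{mn}})a_m\overline{b_n}=0
\]
for all finitely supported $a,b$. Thus $\alpha_{nm}=-\overline{\alpha_{mn}}$, and
\begin{align}\label{eq:commutator}
\re\sum_{n,m}n\,\alpha_{nm}a_m\overline{a_n}=\frac12\sum_{n,m}(n-m)\alpha_{nm}a_m\overline{a_n}.
\end{align}
Applying $B$ to the $m$-th coordinate vector and to $i$ times it gives $\sqrt n\,|\alpha_{nm}\pm\beta_{nm}|\leq\sqrt m\,\|B\|$. So $|\alpha_{nm}|\leq\sqrt M\|B\|$ on the band $|n-m|<M$. By the Cauchy--Schwarz inequality, \eqref{eq:commutator} is at most $M^{5/2}\|B\|\,|a|_0^2$ in absolute value.
\end{proof}

\begin{Lem}\label{lem:Q}
Let $\cC\subset h^{1/2}$ be compact and $\eps>0$. There is $C$ such that
\begin{align}\label{est:Q}
|Q_\ze(a)|\leq\eps|a|_{1/2}^2+C|a|_0^2\quad\text{for all }\ze\in\cC,\ a\in h^{1/2}.
\end{align}
Moreover, if $\ze^j\to\ze$ strongly and $a^j\rightharpoonup a$ weakly in $h^{1/2}$, then $Q_{\ze^j}(a^j)\to Q_\ze(a)$.
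\end{Lem}

\begin{proof}
The map $dF$ is norm continuous. By a finite covering of $\cC$, it suffices to prove \eqref{est:Q} for a single point $\ze=\Phi(u)$ and every $\eps$.

For $u,V\in L^2$, define the bounded operator
\[
B(u,V)a:=d^2\Phi(u)\big[V,d\Phi(u)^{-1}a\big].
\]
By \eqref{def:RX}, $dX(\ze)=-\gam+B(u,V)$ with $V=f-\gam u$. The term $-2iR_n(\ze)a_n$ in $dF(\ze)a$ is orthogonal to $a$. Therefore
\begin{align}\label{eq:Q}
Q_\ze(a)=(B(u,V)a,a)-2\re\sum_nin\,\big(dR_n(\ze)a\big)\,\ze_n\overline{a_n}.
\end{align}

We check that Lemma \ref{lem:band} applies to the first term. The right-hand side of \eqref{eq:symplectic} does not depend on $u$. Differentiating that identity in the direction $V$ shows that $B(u,V)$ satisfies \eqref{cond:symplectic}. Differentiating \eqref{eq:translation} once and twice in $u$ gives
\[
U_\theta B(u,V)U_{-\theta}=B(u_\theta,V_\theta).
\]
The right-hand side is norm continuous in $\theta$. Indeed, $\theta\mapsto(u_\theta,V_\theta)$ is continuous in $L^2\times L^2$, and $B(\cdot,\cdot)$ is norm continuous by (B1).

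For the second term, note that $|dR_n(\ze)a|\leq2J$ for all $n$, where $J:=\sum_kk|\ze_k||a_k|$. Hence that term is at most $4J^2$ in absolute value. For every $M$,
\[
J\leq\Big(\sum_{k>M}k|\ze_k|^2\Big)^{1/2}|a|_{1/2}+M^{1/2}|\ze|_{1/2}|a|_0,
\]
and the first coefficient tends to zero as $M\to\infty$. This proves \eqref{est:Q}.

For the last assertion, norm continuity of $dF$ lets us replace $\ze^j$ by $\ze$. The difference $Q_\ze(a^j)-Q_\ze(a)$ is the sum of $Q_\ze(a^j-a)$ and a bounded linear functional of $a^j-a$. The linear term tends to zero by weak convergence. The quadratic term tends to zero by \eqref{est:Q}, since $|a^j-a|_{1/2}$ is bounded, $|a^j-a|_0\to0$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Control by the Low Modes}

\begin{Prop}\label{prop:sync}
For every compact $\cK\subset L^2$ there are $N$ and $C$ with the following property. If $u,v$ are $L^2$-solutions satisfying \eqref{cond:K}, then $w=u-v$ obeys
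\begin{align}\label{est:sync}
\|w(t)\|^2\leq Ce^{-\gam(t-t_0)/2}\|w(t_0)\|^2+C\int_{t_0}^te^{-\gam(t-\tau)/2}\|P_Nw(\tau)\|^2\,d\tau
\end{align}
for all $t_0\leq t$ in $I$.
\end{Prop}

\begin{proof}
Let $\de=\Phi(u)-\Phi(v)$. The constants below depend only on $\cK,\gam,f$. By (B1) and compactness,
\[
C^{-1}\|w\|\leq|\de|_{1/2}\leq C\|w\|,\qquad|\de|_{1/4}\leq C\|w\|_{-1/4}.
\]
Hence, for every $N\geq1$,
\begin{align}\label{est:low}
|\de|_0\leq|\de|_{1/4}\leq C\|P_Nw\|+CN^{-1/4}|\de|_{1/2}.
\end{align}
Apply Lemma \ref{lem:Q}, with $\eps=\gam/2$, to the closed convex hull of $\Phi(\cK)$. Then \eqref{eq:balance} gives
\[
\frac{d}{dt}|\de|_{1/2}^2+\gam|\de|_{1/2}^2\leq C|\de|_0^2.
\]
We insert \eqref{est:low} and take $N$ large to obtain
\[
\frac{d}{dt}|\de|_{1/2}^2+\frac\gam2|\de|_{1/2}^2\leq C\|P_Nw\|^2.
\]
Gr\"onwall's inequality yields \eqref{est:sync}.
\end{proof}

Let $N_*$ be the number $N$ given by Proposition \ref{prop:sync} for $\cK=\cA$. Letting $t_0\to-\infty$, we find that any two complete solutions in $\cA$ satisfy
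\begin{align}\label{est:sync:A}
\|u(t)-v(t)\|\leq C\sup_{\tau\leq t}\|P_{N_*}(u(\tau)-v(\tau))\|,\qquad t\in\RR.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:dm}]
Suppose that $P_{N_*}(u(t)-v(t))\to0$, and let $t_j\to\infty$. By Theorem \ref{thm:attractor}, along a subsequence, $u(t_j+t)\to\bar u(t)$ and $v(t_j+t)\to\bar v(t)$ in $H^s$ for every $t$. Here $\bar u,\bar v$ are bounded complete $H^s$-solutions. Such solutions are $L^2$-solutions with values in $\cA$; see Step 3 of the proof of that theorem. Since $P_{N_*}\bar u=P_{N_*}\bar v$ on $\RR$, \eqref{est:sync:A} gives $\bar u=\bar v$. So $\|u(t_j)-v(t_j)\|_s\to0$ along the subsequence. The sequence $t_j$ was arbitrary, and \eqref{eq:dm} follows.
\end{proof}

\subsection{Dimension and Regularity of the Attractor}

We will use two consequences of \eqref{eq:bo} and the bound $\|P_N\partial_x(gh)\|\leq C_N\|g\|\|h\|$. Under \eqref{cond:K},
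\begin{align}\label{est:dt}
\|\partial_tP_Nu\|\leq C,\qquad\|\partial_tP_N(u-v)\|\leq C\|u-v\|,
\end{align}
where $C$ depends only on $N,\cK,\gam,f$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}(i)]
Let $u_0,v_0\in\cA$ and $w(t)=S(t)u_0-S(t)v_0$. By \eqref{est:sync}, we can fix $T>0$ so that
\[
\|w(T)\|\leq\tfrac18\|w(0)\|+C\sup_{0\leq t\leq T}\|P_{N_*}w(t)\|.
\]
By \eqref{est:sync} and Gr\"onwall's inequality, we also have $\|w(t)\|\leq C_T\|w(0)\|$ on $[0,T]$. In view of \eqref{est:dt}, the supremum may be replaced by a maximum over a sufficiently fine fixed grid $\tau_1,\dots,\tau_p$, at the cost of another $\frac18\|w(0)\|$. Thus
\begin{align}\label{est:squeeze}
\|S(T)u_0-S(T)v_0\|\leq\tfrac14\|u_0-v_0\|+C|\Gamma(u_0)-\Gamma(v_0)|,
\end{align}
where $\Gamma(u_0):=(P_{N_*}S(\tau_i)u_0)_{i\leq p}$ is a Lipschitz map from $\cA$ to a Euclidean space.

Let $E\subset\cA$ have diameter at most $r$. Then $\Gamma(E)$ can be split into at most $q$ sets of diameter at most $r/(4C)$, where $q$ does not depend on $E$ or $r$. By \eqref{est:squeeze}, $S(T)E$ is the union of at most $q$ subsets of $\cA$ of diameter at most $r/2$. Since $S(T)\cA=\cA$, induction shows that $\cA$ is covered by $q^k$ sets of diameter at most $2^{-k}\operatorname{diam}\cA$. Its fractal dimension is therefore at most $\log_2q$.
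\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(ii) and (iii)]
\leavevmode

\subsubsection*{Step 1: $\cA\subset H^2$}
Let $u$ be a complete solution in $\cA$ and $\ze=\Phi(u)$. Apply \eqref{est:sync:A} with $v=u(\cdot+h)$, and use \eqref{est:dt}. This gives $\|u(t+h)-u(t)\|\leq C|h|$, and hence $|\ze(t+h)-\ze(t)|_{1/2}\leq C|h|$. By Fatou's lemma, the sequence $(\dot\ze_n(t))_n$ lies in $h^{1/2}$. By \eqref{eq:semilinear}, so does $(n^2\ze_n(t))_n$. Thus $\ze(t)\in h^{5/2}$, and $u(t)\in H^2$ by (B1). By Theorem \ref{thm:gwp}(i), $u$ is classical. Moreover $\|\partial_tu\|\leq C$, uniformly over all solutions in $\cA$.

\subsubsection*{Step 2: Convergence in $H^2$}
Let $\cB\subset H^2$ be precompact in $L^2$, and suppose that
\[
\sup_{u_0\in\cB}\|H\partial_x^2u_0-\partial_x(u_0^2)-\gam u_0+f\|<\infty.
\]
Every bounded subset of $H^2$ has these properties, and by Step 1 so does $\cA$. Let $u_0^j\in\cB$ and $t_j\to\infty$. We claim that a subsequence of $S(t_j)u_0^j$ converges in $H^2$ to a point of $\cA$. This gives the attraction asserted in (ii). Taking $\cB=\cA$ and using invariance, it also gives compactness.

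By Theorems \ref{thm:gwp}(i) and \ref{thm:attractor}, the closure $\cK$ of $\cA\cup\bigcup_{t\geq0}S(t)\cB$ is compact in $L^2$. Let $u(t)=S(t)u_0$ with $u_0\in\cB$. Apply \eqref{est:sync} to $u(\cdot+h)$ and $u$, divide by $h^2$, and let $h\downarrow0$. With \eqref{est:dt}, this bounds $\|\partial_tu(t)\|$ uniformly in $t\geq0$ and $u_0\in\cB$. Consequently $\xi:=\dot\ze=d\Phi(u)\partial_tu$ is continuous and uniformly bounded in $h^{1/2}$.

Next, apply \eqref{eq:balance} to $\ze(\cdot+h)$ and $\ze$, integrate in time, divide by $h^2$, and let $h\downarrow0$. We obtain
\begin{align}\label{eq:xi}
|\xi(t)|_{1/2}^2=e^{-2\gam(t-t_0)}|\xi(t_0)|_{1/2}^2+2\int_{t_0}^te^{-2\gam(t-\tau)}Q_{\ze(\tau)}(\xi(\tau))\,d\tau.
\end{align}
For solutions in $\cA$, the same identity holds with $t_0=-\infty$ and without the first term.

Now set $\ze^j(t)=\Phi(S(t_j+t)u_0^j)$ and $\xi^j=\dot\ze^j$. By Theorem \ref{thm:attractor}, along a subsequence, $\ze^j(t)\to\bar\ze(t)$ in $h^{1/2}$ for every $t$, where $\Phi^{-1}(\bar\ze)$ is a complete solution in $\cA$. Let $\bar\xi$ be the time derivative of $\bar\ze$. By \eqref{eq:semilinear}, each coordinate of $\xi^j(t)$ converges to that of $\bar\xi(t)$. Since $\xi^j(t)$ is bounded, it converges weakly. By \eqref{eq:xi} with $t_0=-t_j$, Lemma \ref{lem:Q}, and dominated convergence,
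\[
\lim_{j\to\infty}|\xi^j(0)|_{1/2}^2=2\int_{-\infty}^0e^{2\gam\tau}Q_{\bar\ze(\tau)}(\bar\xi(\tau))\,d\tau=|\bar\xi(0)|_{1/2}^2.
\]
So $\xi^j(0)\to\bar\xi(0)$ strongly. Then $\Lambda\ze^j(0)=\xi^j(0)-F(\ze^j(0))$ converges in $h^{1/2}$, that is, $\ze^j(0)\to\bar\ze(0)$ in $h^{5/2}$. The claim follows from (B1).

\subsubsection*{Step 3: Optimality}
For a solution $u$ in $\cA$, integrating \eqref{eq:bo} in time gives
\[
f=u(1)-u(0)-\int_0^1\big(H\partial_x^2u-\partial_x(u^2)-\gam u\big)\,dt.
\]
If $\cA$ is bounded in $H^{2+r}$, the right-hand side belongs to $H^r$. This proves (iii).
\end{proof}

\section{Apriori Estimates}\label{sect:apriori}

It remains to prove Theorems \ref{thm:gwp}, \ref{thm:uniform} and \ref{thm:attractor}, and to check the extension in Theorem \ref{thm:ilw}.

\subsection{Solutions in $L^2$}\label{sect:L2}

Property (B1) does not say that $F$ is bounded on bounded sets, so the energy identity alone does not give global existence. We use instead a uniqueness statement proved in a weaker norm.

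\begin{Lem}\label{lem:unique}
Let $f\in L^2$, and let $I$ be a compact interval. Let $\ze,\ze':I\to h^{1/2}$ be bounded functions whose coordinates are $C^1$ and satisfy \eqref{eq:birkhoff}. If $\ze$ and $\ze'$ agree at one time, they agree on $I$.
\end{Lem}

\begin{proof}
Let $|\ze|_{1/2},|\ze'|_{1/2}\leq M$ and $\de=\ze-\ze'$. The ball $\{|a|_{1/2}\leq M\}$ is compact in $h^{1/4}$. Hence $\ze$ and $\ze'$ are continuous in $h^{1/4}$. By (B1) with $s=-1/4$, the field $X$ is bounded and Lipschitz on this ball for the norm $|\cdot|_{1/4}$. Since $\min(n,k)\leq n^{1/4}k^{3/4}$, we also have
\[
|R_n(\ze)-R_n(\ze')|\leq2Mn^{1/4}|\de|_{1/4}.
\]
From \eqref{eq:birkhoff},
\[
\frac12\frac{d}{dt}|\de_n|^2=\re\Big[\overline{\de_n}\Big(-2i\big(R_n(\ze)-R_n(\ze')\big)\ze_n'+X_n(\ze)-X_n(\ze')\Big)\Big].
\]
Integrate from a time $t_0$ at which $\de$ vanishes, multiply by $n^{1/2}$, and sum. Using $\sum_nn^{3/4}|\de_n||\ze_n'|\leq M|\de|_{1/4}$, we obtain
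\[
|\de(t)|_{1/4}^2\leq C\Big|\int_{t_0}^t|\de(\tau)|_{1/4}^2\,d\tau\Big|.
\]
Gr\"onwall's inequality gives $\de=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}(i)]
Since $F$ is $C^1$, the standard theory of semilinear equations \cite[Section 6.1]{Pazy} applies to \eqref{eq:semilinear} in both time directions. There is a unique maximal mild solution, and it depends continuously on the data. It belongs to $C(h^{5/2})\cap C^1(h^{1/2})$ if the data lie in the domain $h^{5/2}$ of $\Lambda$.

Suppose that the maximal interval has a finite endpoint $T_*$. By \eqref{eq:energy} and (B2), $\ze$ is bounded in $h^{1/2}$ near $T_*$. Then $X(\ze)$ is bounded in $h^{1/4}$, so each $\ze_n$ is Lipschitz and has a limit $\ze_n^*$ at $T_*$. By Fatou's lemma, $\ze^*\in h^{1/2}$, and the convergence holds in $h^{1/4}$. Thus \eqref{eq:birkhoff} holds up to and including $T_*$. By Lemma \ref{lem:unique}, $\ze$ coincides near $T_*$ with the local mild solution that equals $\ze^*$ at time $T_*$. That solution extends $\ze$ past $T_*$, a contradiction.

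If $u_0\in H^2$, then $u=\Phi^{-1}(\ze)\in C(\RR;H^2)\cap C^1(\RR;L^2)$. It solves \eqref{eq:bo}, by \eqref{eq:vectorfield} and the injectivity of $d\Phi(u)$. A general $L^2$-solution is a limit of classical ones in $C([-T,T];L^2)$ for each $T$, and so solves \eqref{eq:bo} in the sense of distributions.
\end{proof}

\subsection{Convex Conservation Laws}\label{sect:convex}

\begin{Lem}\label{lem:convex}
For every $n\geq1$ and $-1/2<s\leq0$, the function $R_n\circ\Phi$ is convex on $H^s$.
\end{Lem}

\begin{proof}
By continuity and density, it suffices to work in $L^2$. By (B5),
\[
R_n(\Phi(u))=\sum_{j=0}^{n-1}\sum_{k>j}|\Phi_k(u)|^2=\frac{n(n-1)}2-\sum_{j=0}^{n-1}\lambda_j(u).
\]
By Ky Fan's principle, the sum of the $n$ lowest eigenvalues is
\[
\sum_{j=0}^{n-1}\lambda_j(u)=\min\sum_{j=0}^{n-1}\Big(\lb-i\partial_xh_j,\overline{h_j}\rb-\lb u,|h_j|^2\rb\Big).
\]
The minimum is over orthonormal families $h_0,\dots,h_{n-1}$ in the domain of $L_u$, which does not depend on $u$. A minimum of affine functions of $u$ is concave.
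\end{proof}

\begin{Prop}\label{prop:Rn}
Let $-1/2<s\leq0$ and $f\in H^s$. Let $u$ be an $H^s$-solution on $I$, and put $\ze=\Phi(u)$. For all $n\geq1$ and $t_0\leq t$ in $I$,
\begin{align}\label{est:Rn}
R_n(\ze(t))\leq e^{-\gam(t-t_0)}R_n(\ze(t_0))+\big(1-e^{-\gam(t-t_0)}\big)R_n(\Phi(f/\gam)).
\end{align}
\end{Prop}

\begin{proof}
By \eqref{eq:birkhoff}, $\frac{d}{dt}|\ze_k|^2=2\re(\overline{\ze_k}X_k(\ze))$. Both $\ze$ and $X(\ze)$ are continuous in $h^0$, and the weights $\min(n,k)$ are bounded in $k$. We may therefore integrate in time and sum over $k$. It follows that $R_n(\ze(t))$ is $C^1$, with
\[
\frac{d}{dt}R_n(\ze)=dR_n(\ze)X(\ze)=\gam\,d(R_n\circ\Phi)(u)\big[f/\gam-u\big].
\]
A differentiable convex function lies above its tangent planes. By Lemma \ref{lem:convex}, the right-hand side is thus at most $\gam\big(R_n(\Phi(f/\gam))-R_n(\ze)\big)$. Integration gives \eqref{est:Rn}.
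\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $\sigma=1/2$, let $n\to\infty$ in \eqref{est:Rn}. If $0<\sigma<1/2$, set
\[
\mu_k:=k^{2\sigma}\quad(k\geq0),\qquad c_n:=2\mu_n-\mu_{n-1}-\mu_{n+1}\quad(n\geq1).
\]
Then $c_n>0$ by concavity. Since $\mu_{n+1}-\mu_n\to0$, we have $\sum_{n\geq j}c_n=\mu_j-\mu_{j-1}$. Summing over $1\leq j\leq k$ gives $\sum_nc_n\min(n,k)=\mu_k$. Therefore
\begin{align}\label{eq:norm}
|\ze|_\sigma^2=\sum_{n\geq1}c_nR_n(\ze).
\end{align}
Multiplying \eqref{est:Rn} by $c_n$ and summing proves \eqref{est:uniform}.
\end{proof}

The same inequality controls high frequencies. For $0<\sigma<1/2$, define
\[
T_M(\ze):=\sum_{n>M}c_nR_n(\ze).
\]
By \eqref{est:Rn}, solutions on $[0,\infty)$ satisfy
\begin{align}\label{est:tail}
T_M(\ze(t))\leq e^{-\gam t}T_M(\ze(0))+T_M(\Phi(f/\gam)).
\end{align}

\begin{Lem}\label{lem:tail}
Let $0<\sigma<1/2$. A bounded set $E\subset h^\sigma$ is precompact if and only if $\sup_ET_M\to0$ as $M\to\infty$.
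\end{Lem}

\begin{proof}
By \eqref{eq:norm}, the functions $T_M$ are continuous on $h^\sigma$ and decrease to zero. By Dini's theorem, the convergence is uniform on compact sets. For the converse, note that $\sum_{n\leq M}c_n\min(n,k)\leq\mu_M$ for all $k$. Hence
\[
T_M(\ze)\geq\sum_{k\geq M}(\mu_k-\mu_M)|\ze_k|^2\geq\frac12\sum_{k:\ \mu_k\geq2\mu_M}\mu_k|\ze_k|^2.
\]
So if $\sup_ET_M\to0$, then $E$ has uniformly small tails in $h^\sigma$, and it is precompact.
\end{proof}

\subsection{Rough Solutions and the Attractor}\label{sect:attractor}

\begin{Lem}\label{lem:compact}
Let $-1/2<s<0$, let $I$ be a compact interval, and let $f^j\to f$ in $H^s$. Let $u^j$ be $H^s$-solutions on $I$ with forces $f^j$, all taking values in one compact subset of $H^s$. Then a subsequence converges in $C(I;H^s)$ to an $H^s$-solution with force $f$.
\end{Lem}

\begin{proof}
For each $n$, the right-hand side of \eqref{eq:birkhoff} is a continuous function of $(\ze,f)\in h^{s+1/2}\times H^s$. It is therefore bounded along our sequence, and the functions $\ze_n^j=\Phi_n(u^j)$ are Lipschitz uniformly in $j$. By the Arzel\`a--Ascoli theorem and a diagonal argument, every coordinate converges uniformly on $I$ along a subsequence. The tails of $\ze^j(t)$ are small uniformly in $j$ and $t$, so $\ze^j$ converges in $C(I;h^{s+1/2})$. We pass to the limit in the integrated form of \eqref{eq:birkhoff} and apply $\Phi^{-1}$.
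\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}(ii)]
Let $u^j$ be the classical solution with data $P_ju_0$ and force $P_jf$. The sequences $\Phi(P_ju_0)$ and $\Phi(P_jf/\gam)$ converge in $h^\sigma$, where $\sigma=s+1/2$. By \eqref{est:uniform}, \eqref{est:tail} and Lemma \ref{lem:tail}, the set $\{\Phi(u^j(t)):j\geq1,\ t\geq0\}$ is precompact in $h^\sigma$. Apply Lemma \ref{lem:compact} on $[0,T]$ for $T=1,2,\dots$, and take a diagonal subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attractor}]
\leavevmode

\subsubsection*{Step 1: Proof of \eqref{eq:limit} for $s<0$}
Let $\sigma=s+1/2$ and $\ze^j(t)=\Phi(u^j(t_j+t))$. Fix $T>0$, and discard the indices with $t_j<T$. By (B1), \eqref{est:uniform} and \eqref{est:tail}, the set $E=\{\ze^j(t):|t|\leq T,\ j\geq1\}$ is bounded in $h^\sigma$, and
\[
T_M(\ze^j(t))\leq Ce^{-\gam(t_j-T)}+T_M(\Phi(f/\gam)),\qquad|t|\leq T.
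\]
Given $\eps>0$, the first term is below $\eps$ for all but finitely many $j$. Each remaining $j$ contributes a compact set to $E$, on which $T_M\to0$ uniformly. Hence $\sup_ET_M\to0$, and $E$ is precompact by Lemma \ref{lem:tail}. Lemma \ref{lem:compact} and a diagonal argument in $T$ give \eqref{eq:limit} with a complete solution $u$. By \eqref{est:uniform}, $|\Phi(u(t))|_\sigma\leq|\Phi(f/\gam)|_\sigma$ for all $t$. So $u$ is bounded, by (B1).

\subsubsection*{Step 2: Proof of \eqref{eq:limit} for $s=0$}
By \eqref{eq:energy}, all the $u^j$ take values in one closed ball of $L^2$, which is compact in $H^{-1/4}$. Lemma \ref{lem:compact} gives \eqref{eq:limit} in $H^{-1/4}$, and hence weakly in $L^2$. The limit $u$ is a complete $H^{-1/4}$-solution that is bounded in $L^2$. By Lemma \ref{lem:unique}, $u(t)=S(t)u(0)$, so $u$ is an $L^2$-solution and satisfies \eqref{eq:energy}. By dominated convergence,
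\begin{align*}
\|u^j(t_j+t)\|^2&=e^{-2\gam(t_j+t)}\|u^j(0)\|^2+2\int_{-t_j}^te^{-2\gam(t-\tau)}\lb f,u^j(t_j+\tau)\rb\,d\tau\\
&\longrightarrow2\int_{-\infty}^te^{-2\gam(t-\tau)}\lb f,u(\tau)\rb\,d\tau=\|u(t)\|^2.
\end{align*}
The convergence in $L^2$ is therefore strong.

\subsubsection*{Step 3: Properties of $\cA_s$}
By \eqref{eq:limit}, $\cA_s$ is nonempty. The uniform attraction also follows from \eqref{eq:limit}, by contradiction. The set $\cA_s$ is bounded, as one sees by letting the initial time tend to $-\infty$ in \eqref{est:uniform}, or in \eqref{eq:energy} if $s=0$. Any sequence in $\cA_s$ can be written as $u^j(j)$ with $u^j(0)\in\cA_s$. By \eqref{eq:limit}, it has a subsequence converging to a point of $\cA_s$. So $\cA_s$ is compact.

Finally, let $f\in L^2$, and let $u$ be a bounded complete $H^s$-solution. Letting $t_0\to-\infty$ in \eqref{est:Rn}, we find
\[
R_n(\Phi(u(t)))\leq R_n(\Phi(f/\gam))\leq|\Phi(f/\gam)|_{1/2}^2\quad\text{for all }n\geq1,\ t\in\RR.
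\]
Let $n\to\infty$. By (B1) and (B2), $u(t)\in L^2$ and $\|u(t)\|\leq\|f\|/\gam$. By Lemma \ref{lem:unique}, $u(t)=S(t)u(0)$. Thus $u$ is a bounded complete $L^2$-solution, and $\cA_s\subset\cA_0$. The reverse inclusion is immediate.
\end{proof}

\subsection{Other Dispersion Relations}\label{sect:ilw}

\begin{proof}[Proof of Theorem \ref{thm:ilw}]
Let $K$ be the multiplier with symbol $im(k)$. It is bounded and skew-adjoint on every $H^s$, and it commutes with translations. By the identity $d\Phi_n(u)\partial_xu=in\Phi_n(u)$, the new equation takes the form \eqref{eq:birkhoff} with $n^2$ replaced by $n^2+cn$ and
\[
X(\ze)=d\Phi(u)[f-\gam u+Ku].
\]
Solutions are defined accordingly.

The operator $\Lambda$ still generates a group of isometries and has domain $h^{5/2}$. The field $X$ is still $C^1$ on $h^{1/2}$ and on $h^{1/4}$. The identity \eqref{eq:energy} is unchanged, since $\lb Ku,u\rb=0$. Section \ref{sect:L2}, Lemma \ref{lem:compact}, and the case $s=0$ of Theorem \ref{thm:attractor} use nothing else. In particular, they do not use convexity.

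In Lemma \ref{lem:Q}, we now take $V=f-\gam u+Ku$, and $dX(\ze)$ acquires the additional term
\[
B'(u)=d\Phi(u)\,K\,d\Phi(u)^{-1}.
\]
This operator satisfies \eqref{cond:symplectic}, by \eqref{eq:symplectic} and the identity $\lb\partial_x^{-1}Kg,h\rb+\lb\partial_x^{-1}g,Kh\rb=0$. Moreover, $U_\theta B'(u)U_{-\theta}=B'(u_\theta)$ is norm continuous in $\theta$. So Lemma \ref{lem:band} applies to $B'(u)$, and Lemma \ref{lem:Q} remains true. The rest of Section \ref{sect:sync} is unchanged, with the new multiplier in place of $H\partial_x^2$.
\end{proof}

\end{document}
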